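# Online Matching and Pricing with Stochastic Purchases: Tight Competitive Ratios up to a Superpolynomially Small Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm sells limited inventories to customers who arrive in an adversarial order. Each customer is offered one item at one of its feasible prices, and accepts with a known probability. Ma and Simchi-Levi (2019) found the best competitive ratio $F$ in the limit of infinite inventories. For inventories of size $k$, their guarantee falls short of $F$ by order $1/k$. They left the finite-inventory ratio open, even for a single price.

We show that almost none of this shortfall is necessary. For arbitrary purchase probabilities and finite price sets, a randomized algorithm achieves $F-\exp(-\Omega(k^{1/6}))$ against the linear programming benchmark. We also show that with a single price, every algorithm loses $\Omega(e^{-2k})$.

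## 1. Introduction

Consider an airline that shows each visitor one personalized offer, consisting of a flight and a fare. It knows how likely the visitor is to accept each possible offer, but it knows nothing about later visitors. It therefore seeks an algorithm that is *$c$-competitive*: on every arrival sequence, its expected revenue is at least $c$ times that of a benchmark which sees the sequence in advance.

Let $k$ be the smallest starting inventory. As $k\to\infty$, the best $c$ is a constant $F$ determined by the price sets, and $F=1-1/e$ when each item has one price. We study the cost of $k$ being finite.

### 1.1 Overview of Result, and Relation to Previous Results

Three lines of work bear on this question.

1. **Inventory balancing.** Golrezaei et al. (2014) and Albers and Schubert (2024) obtain $1-1/e$ as $k\to\infty$. Ma and Simchi-Levi (2019) allow multiple prices and prove the bound $F/((1+k)(e^{1/k}-1))=F-\Theta(1/k)$. Deterministic algorithms must lose order $1/k$ (Kalyanasundaram and Pruhs 2000).

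2. **Randomized ranking.** When all purchase probabilities are 0 or 1, randomization achieves $F$ for every $k$ (Karp et al. 1990, Aggarwal et al. 2011, Ma and Simchi-Levi 2019). Goyal and Udwani (2023) extend the single-price result to probabilities of product form, against a weaker benchmark.

3. **Stochastic rewards.** With general probabilities and $k=1$, the ratio $1-1/e$ is unattainable against the linear programming (LP) benchmark (Mehta and Panigrahi 2012). Algorithms for this case are studied by Mehta et al. (2015), Huang and Zhang (2020) and Udwani (2026).

It is natural to expect that random purchases cost order $1/k$. Sales fluctuate by about $\sqrt k$ units, a fraction $1/\sqrt k$ of the inventory, and the resulting loss is quadratic in that fraction. Our main result is that the necessary loss is smaller than every inverse power of $k$. The guarantee does not depend on the number of items, the number of customers or the purchase probabilities. We know of no earlier $o(1/k)$ bound for arbitrary probabilities.

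We do not determine the exact ratio for finite $k$. Our constants are also large, so the result does not improve the known bounds at small inventories.

### 1.2 Tracking a Deterministic Plan

Our algorithm computes a fractional plan online, ignoring all purchase outcomes. It then makes randomized offers that realize the plan in expectation. Three observations drive the analysis.

First, the benchmark needs many customers to exhaust an item. The plan can therefore buy its way through an inventory gradually. In doing so it earns a surplus over $F$ that is quadratic in the share of each customer given to the item.

Second, each unsold unit can raise its claim on future customers just fast enough that the claim is a martingale. The total claim on a customer then has variance of the same quadratic form, but smaller by a factor of nearly $k$.

Third, these fluctuations matter only when an item is almost sold out. We handle that period by reserving more customers than the plan needs, and we pay for them from the surplus of all items together.

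### 1.3 Other Related Work

Favoring resources that were passed over earlier is the idea behind multiway online correlated selection (Gao et al. 2021) and sampling without replacement (Huang et al. 2024). Our comparison with the benchmark is in the spirit of the configuration LP of Huang and Zhang (2020). Accounting level by level appears in Devanur et al. (2016). Scaling offers by their own expectation is a form of attenuation, as in Adamczyk et al. (2015).

### 1.4 Organization of Paper

Section 2 defines the problem and states the results. Section 3 presents the algorithm and proves its guarantee, with supporting proofs in the appendices. Section 4 gives the counterexample.

## 2. Problem Definition, Algorithm Sketch, and Theorem Statements

We use the model of Ma and Simchi-Levi (2019, Section 2). Item $i$ has $k_i\ge k$ units and a price set $\mathcal P_i=\{r_i^{(1)}<\dots<r_i^{(m_i)}\}$ of positive prices. We write $r_i$ for its highest price.

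When customer $t\in\{1,\dots,T\}$ arrives, the firm learns the probability $p_{t,i}^{(j)}$ that she would buy item $i$ at price $j$. It makes at most one offer, for an item in stock, and observes the outcome. The arrival sequence is fixed in advance. The benchmark is

$$
\mathsf{OPT}=\max\Big\{\sum_{t,i,j}p_{t,i}^{(j)}r_i^{(j)}y_{t,i}^{(j)}:\ \sum_{t,j}p_{t,i}^{(j)}y_{t,i}^{(j)}\le k_i\ \ \forall i,\quad \sum_{i,j}y_{t,i}^{(j)}\le1\ \ \forall t,\quad y\ge0\Big\}.
$$

### 2.1 The Value Function of a Price Set

We recall the construction of Ma and Simchi-Levi (2019, Section 2.1). For a price set $\mathcal P$, put $r^{(0)}=0$. There is a unique number $F(\mathcal P)$, together with positive numbers $\alpha^{(1)},\dots,\alpha^{(m)}$ summing to 1, such that

$$1-e^{-\alpha^{(j)}}=F(\mathcal P)\big(1-r^{(j-1)}/r^{(j)}\big)\quad\text{for all }j.$$

Divide $[0,1]$ into consecutive segments of these lengths. The value function $\Phi$ is continuous and strictly increasing. On segment $j$ it rises from $r^{(j-1)}$ to $r^{(j)}$ and satisfies $\Phi'-\Phi=r^{(j)}(1/F(\mathcal P)-1)$.

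Let $\Phi_i$ be the value function of item $i$, let $\alpha_i$ be the length of its last segment, and let $F=\min_iF(\mathcal P_i)$. For almost every $z$,

$$
\Phi_i'(z)+r-\Phi_i(z)\le r/F\qquad\text{for every }r\in\mathcal P_i\text{ with }r>\Phi_i(z). \tag{1}
$$

Our constants depend only on a number $\Lambda\ge2$ such that every item satisfies

$$
m_i\le\Lambda,\qquad r_i\le\Lambda r_i^{(1)},\qquad \alpha_i\ge1/\Lambda,\qquad r_i/\Lambda\le\Phi_i'\le\Lambda r_i .
$$

Every finite price set has such a $\Lambda$. If each item has one price, then $\Lambda=2$ works, whatever those prices are.

### 2.2 Sketch of the MARTINGALE BALANCE Algorithm

We view an inventory as a continuum of *levels* $z\in[0,1]$, where level $z$ has bid price $\Phi_i(z)$. Each customer carries a *toll*, chosen so that the items together demand at most one offer. A level is filled gradually, by the customers who remain profitable after its bid price and the toll are paid.

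An item starts in its *main phase*, during which its expected sales equal its planned sales exactly. When little planned inventory remains, the item either enters a *closing phase* or is *retired*.

### 2.3 Statements of Our Results

**Theorem 1.** *There are constants $c,C>0$, depending only on $\Lambda$, such that MARTINGALE BALANCE achieves a competitive ratio of*

$$
\big(1-Ce^{-ck^{1/6}}\big)\min_iF(\mathcal P_i).
$$

**Theorem 2.** *For every $k\ge1$, there is a setup with one price and $k$ units per item on which no online algorithm has a competitive ratio above $1-1/e-e^{-2k}/(2e)$.*

Let $F_k(\mathcal P)$ be the best ratio achievable on all setups whose items have price set $\mathcal P$ and inventory $k$. Theorem 3 of Ma and Simchi-Levi (2019) states that $F_k(\mathcal P)\le F(\mathcal P)$. This gives the following.

**Corollary 1.** *For every finite price set $\mathcal P$, we have $0\le F(\mathcal P)-F_k(\mathcal P)\le Ce^{-ck^{1/6}}$. If $|\mathcal P|=1$, the difference is at least $e^{-2k}/(2e)$.*

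## 3. MARTINGALE BALANCE and the Proof of Theorem 1

Below, $C$ denotes constants that depend only on $\Lambda$ and may change from line to line. One such constant, $K\ge4$, is fixed in the proof of Lemma 3. Set

$$L=ck^{1/6},\qquad \varepsilon=e^{-L},$$

where $c>0$ is small enough in terms of $\Lambda$ and $K$. We may assume that $L$ exceeds any given constant, since otherwise Theorem 1 is vacuous for large $C$. We drop the subscripts $t$ and $i$ when they are clear.

### 3.1 The Plan

For each item, the plan keeps a function $f:[0,1]\to[0,1]$ and a number $\sigma$, both initially zero. Here $f(z)$ is the filled fraction of level $z$, and $\sigma$ will bound how far the real process drifts from the plan. Let

$$q=\int_0^1(1-f(z))\,dz,\qquad Y=\text{the length of }\{z:f(z)<1\}.$$

We write $q(t)$ for the value of $q$ after customer $t$.

Fix a customer and a toll $\beta\ge0$. Price $j$ of item $i$ is *open at level $z$* if

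$$p_{t,i}^{(j)}\big(r_i^{(j)}-\varepsilon r_i-\Phi_i(z)\big)>\beta .$$

Level $z$ chooses the open price with the largest purchase probability, breaking ties by index. Call this price $r(z)$ and its probability $p(z)$. Define

$$\xi(z)=\min\{1,\ k_i(1-f(z))/p(z)\},\qquad x=\int_0^1\xi(z)\,dz .$$

If no price is open, set $p(z)=\xi(z)=0$. The number $x$ is the item's planned share of the customer.

The item reserves a share $X\ge x$. The definition of $X$, and of an auxiliary number $b$, depends on the phase.

* **Main phase.** Set $b=4x/(k_iq)$, $\gamma=1+2b+2\varepsilon^2$ and $X=\gamma x$.

* **Closing phase.** Let $f^*,Q,Y^*$ be the values of $f,q,Y$ when the item left the main phase, and let $\omega(z)=Q^{-1}\int_z^1(1-f^*)$. Set
$$X=\int\frac{16\,\xi(z)}{\omega(z)^2}\,dz,\qquad b=\frac4{k_i}\int\frac{16\,\xi(z)}{\omega(z)^2\min\{1,4Q/\omega(z)\}}\,dz .$$

* **Retired.** Set $\xi=0$ and $X=b=0$.

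**Algorithm 1 (the plan for customer $t$).**

1. If $\sum_iX_i\le1$ at $\beta=0$, set $\beta_t=0$. Otherwise choose $\beta_t$ so that $\sum_iX_i=1$.
2. For each item, increase $f(z)$ by $p(z)\xi(z)/k_i$. Let $\Delta=q(t-1)-q(t)$.
3. Set $v_t=\sum_iX_ib_i$ and $\delta_t=\sqrt{8Lv_t}$.
4. For each item in the main phase, set $\eta=2\delta_t+4b+4\varepsilon^2$ and increase $\sigma$ by $\eta\Delta$.
5. An item leaves the main phase if now $q\le\max\{4\sigma,\ Y/(KL)\}$. It enters the closing phase if $Y\le\alpha_i$, and is retired otherwise.

Step 1 is possible because each $X_i$ is continuous in $\beta$ and vanishes for large $\beta$. In the closing phase all unfilled levels lie in the last segment, so only the highest price is used. The whole plan is a deterministic function of the arrivals.

**Lemma 1.** *The plan has the following properties.*

*(a) Unless the item is retired, $f(z)=\min\{1,\sum_tp_t(z)/k_i\}$, and $f$ is nonincreasing. Every level with an open price has $1-z\ge\varepsilon/\Lambda$. Hence $q\ge\varepsilon/\Lambda$.*

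*(b) We always have $b\le CL^2/k$ and $\eta\le1/8$.*

*(c) After every main-phase step, including the last one, $q(t)\ge0.9\,q(t-1)$, $q\ge2\sigma$ and $Y\le2KLq$. On leaving the main phase, $Q\le1/2$.*

Define the *surplus* of item $i$ on customer $t$ as

$$s_{t,i}=\int\big[p(z)(r(z)-\Phi_i(z))-\beta_t\big]\xi(z)\,dz\ \ge0 .$$

Let $S_i$ be the sum of $s_{t,i}$ over the item's main phase.

**Lemma 2.** *The following hold with constants independent of $K$.*

*(a) In every main-phase step, $\beta_tx^2\le CYs_{t,i}$.*

*(b) If an item leaves the main phase with $Q<Y^*/4$, then $k_ir_i(Y^*)^2\le CS_i$.*

Let $V_i=\sum_t\int p(z)r(z)\xi(z)\,dz$ be the planned revenue of item $i$. The surplus pays for all the extra reservations:

**Lemma 3.** $\sum_iV_i\ge(1-C\varepsilon)F\cdot\mathsf{OPT}$.

Lemmas 1–3 are proved in Appendix A.

### 3.2 The Offers

We treat the $k_i$ units of an item as distinct objects. Each item has a random counterpart $\tilde q$ of $q$, initially 1. During the main phase, the *weight* of unit $u$ after customer $t$ is

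$$M_u(t)=\mathbf 1\{u\text{ is unsold}\}/\tilde q(t).$$

The weight is frozen when the main phase ends. The *claim* of $u$ on customer $t$ is

$$
N_u=\begin{cases}
X\,M_u(t-1)/k_i&\text{in the main phase},\\[1mm]
\dfrac1{k_i}\displaystyle\int\frac{16\,\xi(z)}{\omega(z)^2}\,M_u(\tau(z))\,dz&\text{in the closing phase},
\end{cases}
$$

where $\tau(z)$ is the first time $s\ge0$ at which $q(s)\le4Q/\omega(z)$. This time is deterministic and is no later than the end of the main phase. Units of retired items have no claim.

**Algorithm 2 (the offer to customer $t$).** Compute

$$D_t=\sum_uN_u-\sum_iX_i,\qquad G_t=\big(1-\max\{D_t,-\delta_t\}\big)^+ .$$

Select at most one unit, with the following probabilities.

1. For an item in the main phase, let $\bar M$ be the average of its weights $M_u(t-1)$, and let $g=G_t/\mathbb E[\bar MG_t]$. Let $x^{(j)}$ be the integral of $\xi$ over the levels that choose price $j$. Offer unit $u$ at price $j$ with probability $x^{(j)}gM_u(t-1)/k_i$. Whatever the outcome, decrease $\tilde q$ by $g\Delta$.
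2. For an item in the closing phase, select unit $u$ with probability $N_uG_t$. If it is still unsold, offer it at price $r_i$.

The expectation in Step 1 is over the algorithm's run on the first $t-1$ customers, so it is available online.

In the main phase, an unsold unit is sold with conditional probability $h=g\Delta/\tilde q$, while $\tilde q$ is multiplied by $1-h$. Each $M_u$ is therefore a martingale with mean 1.

**Lemma 4.** *Suppose that Algorithm 2 is well defined through customer $t-1$, and that $\tilde q\ge q/2$ after all main-phase steps so far. Then*

$$\Pr(D_t<-\delta_t)\le\varepsilon^4,\qquad\Pr(D_t>1/2)\le\varepsilon^2 .$$

*Moreover, for every unit $u$ of an item $i$ in the main phase,*

$$\mathbb E[M_u(t-1)D_t]\le b_i,\qquad \mathbb E\big[M_u(t-1)(D_t^+)^2\big]^{1/2}\le b_i+3\sqrt{v_t}.$$

**Lemma 5.** *Algorithm 2 is well defined. In each main-phase step, the item's expected sales at price $j$ equal the planned amount $p_{t,i}^{(j)}x^{(j)}$. Let $Z=\sum_t\Delta_t(D_t^++\delta_t)$, summed over the item's main-phase steps so far. Then, through the end of the main phase,*

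$$q/2\le\tilde q\le q+Z,\qquad\mathbb E[M_uZ^2]\le\sigma^2 .$$

**Lemma 6.** *An item that enters the closing phase ends with at most $k_i(q(T)+CL\varepsilon^2)$ unsold units in expectation.*

Lemmas 4–6 are proved in Appendix B. They combine with Lemma 3 as follows.

**Proof of Theorem 1.** By Lemma 5, every item earns its planned revenue in expectation during its main phase. A retired item has no further planned revenue.

An item that enters the closing phase does so with $k_iQ$ unsold units in expectation. The plan then sells $k_i(Q-q(T))$ units at price $r_i$. By Lemma 6, the algorithm falls short of this revenue by at most $CL\varepsilon^2k_ir_i$. Since $Q\le1/2$, such an item has $V_i\ge k_ir_i/(2\Lambda)$, so the shortfall is at most $C\varepsilon V_i$.

The expected revenue is thus at least $(1-C\varepsilon)\sum_iV_i$, and Lemma 3 completes the proof. ∎

**Remark.** When every item has one price, we may use $g=\gamma G_t$, and no expectation needs to be computed. The bounds on $g$ in Appendix B still hold, and expected main-phase sales are now at least the planned sales. The proof of Lemma 6 uses only this inequality, and revenue is determined by total sales. For multiple prices, we make no claim about running time.

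## 4. Randomized Counterexample and the Proof of Theorem 2

We stop the triangular instance of Karp et al. (1990) slightly early, and give each remaining item its own customers.

Take $n$ items with price 1 and inventory $k$. Let $a=e^{-k}$ and $n'=\lceil ne^{a-1}\rceil$. Let $p$ be small, with $1/p$ an integer, and draw a uniformly random permutation $\pi$.

There are $n$ groups of $k/p$ customers. For $s\le n-n'$, a customer in group $s$ buys any of $\pi_s,\dots,\pi_n$ with probability $p$. For $s>n-n'$, she buys only $\pi_s$, with probability $p$. Assigning group $s$ to item $\pi_s$ shows that $\mathsf{OPT}=nk$.

**Proof of Theorem 2.** Fix an online algorithm. Group $s\le n-n'$ produces at most $k$ sales in expectation. The items $\pi_s,\dots,\pi_n$ are exchangeable given everything seen through that group, so each receives at most $k/(n-s+1)$ of these sales in expectation.

Put $\lambda_s=\sum_{\ell\le s}1/(n-\ell+1)$. For $s\le n-n'$, item $\pi_s$ sells at most $k\lambda_s$ units in expectation. Each of the last $n'$ items keeps at least $k(1-\lambda_{n-n'})$ units in expectation for its own group. With probability $(1-p)^{k/p}$, independently of the past, nobody in that group is willing to buy. The expected revenue divided by $\mathsf{OPT}$ is therefore at most

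$$\frac1n\sum_{s\le n-n'}\lambda_s+\frac{n'}n\Big(1-(1-\lambda_{n-n'})(1-p)^{k/p}\Big).$$

As $n\to\infty$ and $p\to0$, this tends to

$$\int_0^{1-a}\lambda e^{-\lambda}\,d\lambda+e^{a-1}(1-a^2)=1-e^{a-1}(1-a+a^2).$$

Finally, $e^a(1-a+a^2)\ge(1+a+a^2/2)(1-a+a^2)>1+a^2/2$. So for large $n$ and small $p$, the ratio is below $1-1/e-e^{-2k}/(2e)$ on average over $\pi$, and hence for some $\pi$. ∎

## 5. Conclusion

When each customer receives a single offer, finite inventories and random purchases together cost less than any inverse power of $k$. The $1/k$ term in the earlier guarantees is therefore not inherent to this problem.

Two questions remain. One is whether the optimal loss is $e^{-\Theta(k)}$, as Theorem 2 suggests. The other is which assortment problems admit a similar guarantee. Our argument steers each item separately, and does not apply when items must be offered together.

## Appendix A. Deferred Proofs from Section 3.1

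**Proof of Lemma 1.** (a) The formula for $f$ follows from Step 2. A price that is open at a level is open at all lower levels, so each $p_t(z)$ is nonincreasing in $z$. An open level satisfies $\varepsilon r_i<r_i-\Phi_i(z)\le\Lambda r_i(1-z)$.

(b) and (c). Before a main-phase step we have $x\le Y<KLq$. Hence $b\le4KL/k$ and $\Delta\le x/k_i\le q/10$. Since $Y$ never increases, $Y\le2KLq$ holds after the step.

In the closing phase, $1-f^*$ is nondecreasing. Its average over $[z,1]$ is therefore at least its average over $[1-Y^*,1]$, which gives

$$\omega(z)\ge(1-z)/Y^*\qquad\text{for }z\ge1-Y^*. \tag{2}$$

Using $1/\min\{1,w\}\le1+1/w$ and part (a),

$$b\le\frac4{k_i}\Big(X+\frac{4Y^*}Q\int_0^{1-\varepsilon/\Lambda}\frac{dz}{1-z}\Big)\le\frac{CL^2}k .$$

It follows that $v_t\le CL^2/k$ and $\delta_t^2\le CL^3/k$. Thus $\eta\le1/8$.

Before a main-phase step, $\sigma<q/4$. The step adds at most $q/80$ to $\sigma$ and removes at most $q/10$ from $q$, so $q\ge2\sigma$ afterward. Finally, $\sigma\le1/8$ at all times, so Step 5 gives $Q\le1/2$. ∎

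**Proof of Lemma 2.** Fix a step. Let $z_j$ be the supremum of the levels at which price $j$ is open. At a level $z$ that chooses $j$,

$$p^{(j)}(r^{(j)}-\Phi_i(z))-\beta_t\ge p^{(j)}(\Phi_i(z_j)-\Phi_i(z))\ge p^{(j)}r_i(z_j-z)/\Lambda .$$

Since $0\le\xi\le1$, integration gives

$$s_{t,i}\ge\frac{r_i}{2\Lambda}\sum_jp^{(j)}(x^{(j)})^2 . \tag{3}$$

(a) If $x^{(j)}>0$, then price $j$ is open at some level $z\ge1-Y$, so $\beta_t\le p^{(j)}\Lambda r_iY$. Substitute this into (3) and use $\sum_j(x^{(j)})^2\ge x^2/\Lambda$.

(b) Let $z_1=1-Y^*/2$. We have $Q\ge(1-f^*(z_1))Y^*/2$, so $f^*(z_1)\ge1/2$. Hence $\sum_tp_t(z_1)\ge k_i/2$ over the main phase.

The levels in $(1-Y^*,\,1-3Y^*/4)$ are still unfilled at the end of the main phase. Whenever $p_t(z_1)>0$, each of them therefore had $\xi=1$ and chose a price with probability at least $p_t(z_1)$. By (3),

$$s_{t,i}\ge p_t(z_1)\,r_i(Y^*/4)^2/(2\Lambda^2).$$

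Summing over $t$ proves the claim. ∎

**Proof of Lemma 3.** Write $B=\sum_t\beta_t$, $S=\sum_iS_i$ and $V=\sum_iV_i$. Here $f_i$ denotes the final function. Define three costs:

$$\Pi=\sum_{\text{main}}\beta_t(X-x),\qquad R_1=\sum_{\text{closing}}\beta_tX,\qquad R_2=\sum_{\text{retired }i}\Lambda k_ir_iQ_i .$$

The first two sums range over pairs $(t,i)$ in the indicated phase. Let $R=R_1+R_2$.

*Step 1: comparison with the LP.* Whenever $p_{t,i}^{(j)}>0$, put $\theta=r_i^{(j)}-\varepsilon r_i-\beta_t/p_{t,i}^{(j)}$. Then

$$p_{t,i}^{(j)}r_i^{(j)}\le\beta_t+p_{t,i}^{(j)}\theta^++p_{t,i}^{(j)}\varepsilon r_i,\qquad \theta^+=\int\mathbf 1\{j\text{ is open at }z\}\,d\Phi_i(z).$$

Let $y$ be an optimal LP solution. For each $i$ and $z$,

$$\sum_{t,j}y_{t,i}^{(j)}p_{t,i}^{(j)}\mathbf 1\{j\text{ is open at }z\}\le\min\Big\{k_i,\sum_tp_t(z)\Big\}.$$

The right side equals $k_if_i(z)$ unless $i$ is retired. For a retired item, we bound it by $k_i$ and use $\int(1-f_i)\,d\Phi_i\le\Lambda r_iQ_i$. Multiplying the first inequality by $y$ and summing gives

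$$(1-\Lambda\varepsilon)\,\mathsf{OPT}\le B+\sum_ik_i\int f_i\,d\Phi_i+R_2 .$$

Next, multiply (1), with $r=r(z)$, by $p(z)\xi(z)$. Integrating and summing gives

$$V/F\ge\sum_ik_i\int f_i\,d\Phi_i+\sum_{\text{main}}\beta_tx+S .$$

A positive toll means that $\sum_iX_i=1$, so $\sum_{\text{main}}\beta_tx=B-\Pi-R_1$. Consequently,

$$V/F\ge\max\{(1-\Lambda\varepsilon)\,\mathsf{OPT},\,B\}+S-\Pi-R .$$

It now suffices to prove

$$\Pi+R\le S+4\varepsilon^2B. \tag{4}$$

*Step 2: the cost of leaving the main phase.* In the closing phase, an open level satisfies $\beta_t\le p(z)\Lambda r_i(1-z)$. It also satisfies $1-z\le Y^*\omega(z)$ and $\omega(z)\ge\varepsilon/\Lambda$, by (2). The total increase of $f(z)$ is at most $1-f^*(z)$, and $(1-f^*(z))\,dz=-Q\,d\omega$. The item's contribution to $R_1$ is therefore at most

$$16\Lambda k_ir_iY^*Q\int_{\varepsilon/\Lambda}^1\frac{d\omega}\omega .$$

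A retired item has $Y^*\ge1/\Lambda$, so it contributes at most $\Lambda^2k_ir_iY^*Q$ to $R_2$. In both cases the contribution is at most $C_1Lk_ir_iY^*Q$, where $C_1$ is independent of $K$.

Let $C_2\ge16$ be a valid constant in Lemma 2(b), and set $K=4C_1C_2$, with $C_1\ge1$. There are two cases.

* If $Q\le Y^*/(KL)$, then Lemma 2(b) bounds the contribution by $S_i/4$.
* Otherwise $Q\le4\sigma_i$. Lemma 2(b) implies $k_ir_i(Y^*)^2\le C_2(S_i+k_ir_iQ^2)$ whether or not $Q<Y^*/4$. Combine this with $C_1LY^*Q\le(Y^*)^2/(4C_2)+C_1^2C_2L^2Q^2$.

Summing over the items,

$$R\le S/4+CL^2\sum_ik_ir_i\sigma_i^2 . \tag{5}$$

*Step 3: the cost of fluctuations.* Lemma 2(a) and $Y<KLq$ give $\sum_{\text{main}}\beta_txb\le(CL/k)S$. With Lemma 1(b), this yields

$$\Pi\le\frac{CL}kS+2\varepsilon^2B,\qquad\sum_t\beta_tv_t\le\frac{CL^2}k(S+R). \tag{6}$$

To bound $\sigma_i$, let $\Delta f_t(z)=p(z)\xi(z)/k_i$ and $w_t(z)=(r(z)-\Phi_i(z))/r_i$. At an open level, $w_t(z)$ is at least $\varepsilon$. It is also at least the distance from $\Phi_i(z)$ to the next price above it, divided by $r_i$. Changing variables on each segment gives

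$$\sum_t\int\frac{\Delta f_t}{w_t}\,dz\le m_i\Lambda\int_0^1\frac{dw}{\max\{\varepsilon,w\}}\le CL .$$

We have $\sigma_i=\sum_t\eta_t\int\Delta f_t$ and $k_ir_i\int w_t\Delta f_t=\beta_tx+s_{t,i}$. By the Cauchy–Schwarz inequality,

$$k_ir_i\sigma_i^2\le CL\sum_{t\text{ in main phase}}\eta_t^2(\beta_tx+s_{t,i}).$$

Now use $\eta^2\le C(Lv_t+b^2+\varepsilon^4)$, together with $\sum_ix_i\le1$ and $\sum_ix_ib_i^2\le v_t$. By (6) and Lemma 1(b),

$$\sum_ik_ir_i\sigma_i^2\le\frac{CL^4}k(S+R)+CL\varepsilon^4(B+S).$$

Substitute this into (5). Since $L^6/k=c^6$ is small and $L$ is large, we obtain

$$R\le S/4+(S+R)/16+S/16+\varepsilon^2B .$$

Hence $R\le S/2+2\varepsilon^2B$. By (6), $\Pi\le S/2+2\varepsilon^2B$ as well, which proves (4). ∎

## Appendix B. Deferred Proofs from Section 3.2

**Proof of Lemma 4.** For a unit $u$ of item $i$, write $c_u=X_i/k_i$ and $b_u=b_i$. Then $\sum_uc_ub_u=v_t$ and $D_t=\sum_u(N_u-c_u)$. We ignore units with $c_u=0$.

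The claim $N_u$ is a nonnegative combination, with deterministic coefficients, of values of $M_u$ at deterministic times. It is therefore the final value of a martingale that starts at $c_u$. This martingale stays in $[0,b_u]$. In the main phase, this follows from $M_u\le2/q$ and $\gamma\le2$. In the closing phase, it follows from $q(\tau(z))\ge\frac12\min\{1,4Q/\omega(z)\}$.

*A product inequality.* For distinct units $u$, let $\phi_u$ be affine and nonnegative on $[0,b_u]$. Suppose these functions are all nondecreasing or all nonincreasing. We claim that

$$\mathbb E\prod_u\phi_u(N_u)\le\prod_u\phi_u(c_u). \tag{7}$$

This is a form of the zero-one lemma of Dubhashi and Ranjan (1998). To prove it, consider one earlier customer and condition on the past. Let $\chi_u$ indicate that $u$ is sold to her, and let $h_u=\mathbb E\chi_u$. After this customer, factor $u$ equals $a_u+d_u\chi_u$, where all $d_u$ have the same sign. Its previous value is $a_u+d_uh_u$. At most one unit is sold, so

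$$\mathbb E\prod_u(a_u+d_u\chi_u)=\prod_ua_u\cdot\Big(1+\sum_u\frac{d_uh_u}{a_u}\Big)\le\prod_u(a_u+d_uh_u).$$

Here we used $1+\sum_uy_u\le\prod_u(1+y_u)$ for numbers $y_u\ge-1$ of a common sign. The case $a_u=0$ follows by continuity. The product is thus a supermartingale, which proves (7).

In the nondecreasing case, the same proof allows the factor of any one unit $u$ to be replaced by $M_u=M_u(t-1)$. In particular, $\mathbb E[M_uN_{u'}]\le c_{u'}$ for $u'\ne u$. Since also $\mathbb E[M_uN_u]\le b_u$, we get $\mathbb E[M_uD_t]\le b_i$.

*Tail bounds.* Bound $e^{\pm\lambda N_u}$ by its chord on $[0,b_u]$ and apply (7). This gives

$$\mathbb Ee^{-\lambda D_t}\le e^{\lambda^2v_t/2}\quad(\lambda\ge0),\qquad\mathbb Ee^{\lambda D_t}\le e^{\lambda^2v_t}\quad(0\le\lambda\le1/b_{\max}),$$

where $b_{\max}=\max_ub_u$. The first bound gives $\Pr(D_t<-\delta_t)\le e^{-4L}$. In the second, take $\lambda=1/(4b_{\max})$ and use $v_t\le b_{\max}\le CL^2/k$. Then $\Pr(D_t>1/2)\le e^{-1/(16b_{\max})}\le\varepsilon^2$.

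*Second moment.* If $v_t=0$, then $D_t=0$, so assume $v_t>0$. Call a unit $u'\ne u$ small if $b_{u'}\le\sqrt{v_t}$, and large otherwise. Put

$$D'=\sum_{\text{small}}(N_{u'}-c_{u'}),\qquad W=\sum_{\text{large}}N_{u'} .$$

Then $D_t^+\le b_u+(D')^++W$.

The chord bound with the extra factor $M_u$ gives $\mathbb E[M_ue^{D'/\sqrt{v_t}}]\le e$. Since $(y^+)^2\le4e^{y-2}$ for all real $y$, we obtain $\mathbb E[M_u((D')^+)^2]\le4v_t/e$.

The large units satisfy $\sum c_{u'}\le\sum c_{u'}b_{u'}/\sqrt{v_t}\le\sqrt{v_t}$. Hence (7) gives

$$\mathbb E[M_uW^2]\le\sum_{\text{large}}c_{u'}b_{u'}+\Big(\sum_{\text{large}}c_{u'}\Big)^2\le2v_t .$$

The triangle inequality under the probability measure $M_u\,d\mathbb P$ finishes the proof, because $2/\sqrt e+\sqrt2<3$. ∎

**Proof of Lemma 5.** We use induction on $t$, so Lemma 4 applies to customer $t$.

We have $G_t\ge1-D_t-(-\delta_t-D_t)^+$, $D_t\ge-1$ and $M_u\le2\Lambda/\varepsilon$. Lemma 4 therefore gives

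$$\mathbb E[M_uG_t]\ge1-b-2\Lambda\varepsilon^3\ge1-b-\varepsilon^2\ge1/\gamma .$$

Also $\mathbb E[M_uG_t]\le1+\delta_t$, since $G_t\le1+\delta_t$. It follows that

$$1-D_t^+-\delta_t\le g\le\gamma G_t\le1+\eta .$$

Every unit is thus selected with probability at most $N_uG_t$. These probabilities sum to at most $(1+D_t)G_t\le1$, so the selection is feasible.

The bounds on $g$ give $q-\sigma\le\tilde q\le q+Z$. By Lemma 1(c), $\tilde q\ge q/2$, which closes the induction. Expected sales at price $j$ equal $p^{(j)}x^{(j)}\mathbb E[g\bar M]=p^{(j)}x^{(j)}$.

Finally, Lemma 4 and the martingale property show that $D_t^++\delta_t$ has $L^2$ norm at most $b+3\sqrt{v_t}+\delta_t\le\eta_t$ under the measure $M_u\,d\mathbb P$, with $M_u$ taken at any later time. The triangle inequality gives $\mathbb E[M_uZ^2]^{1/2}\le\sum_t\Delta_t\eta_t=\sigma$. ∎

**Proof of Lemma 6.** Let $U_u$ indicate that unit $u$ is unsold at the end of the main phase. Take $Z$ and $M_u$ at that time, and put $\rho=Z/(4Q)$.

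By Lemma 5, $\sum_u\mathbb EU_u\le k_iQ$. Moreover $U_u=M_u\tilde q\le M_u(Q+Z)$ and $\sigma\le Q/2$. Hence

$$\mathbb E[U_u\rho]\le\frac{Q\sigma+\sigma^2}{4Q}\le\frac Q2 . \tag{8}$$

If $U_u=1$, then $M_u(\tau(z))\ge1/(4Q/\omega(z)+Z)$. If also $D_t\le1/2$, then $G_t\ge1/2$. In that case, while $u$ remains unsold, it is sold to customer $t$ with conditional probability at least

$$h_t=\int\varphi(z)\,\Delta f_t(z)\,dz,\qquad\text{where }\varphi(z)=\frac2{Q\,\omega(z)(1+\omega(z)\rho)} .$$

The numbers $h_t$ are determined at the end of the main phase. Let $\bar h_t\ge h_t$ be their deterministic values at $\rho=0$. Then $\bar h_t\le b\le1$, and $\sum_t\bar h_t\le2\int_{\varepsilon/\Lambda}^1d\omega/\omega\le CL$.

Condition on the history at the end of the main phase. Each later customer multiplies the probability that $u$ is unsold by at most $1-h_t$, up to an additive error of $\bar h_t$ times the conditional probability that $D_t>1/2$. By Lemma 4,

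$$\Pr(u\text{ is never sold})\le\mathbb E\big[U_ue^{-\sum_th_t}\big]+CL\varepsilon^2 .$$

Put $w=q(T)/Q$. The closing phase fills a total mass $Q(1-w)$, with density at most $1-f^*$. Since $\varphi$ is nondecreasing in $z$, the sum $\sum_th_t$ is smallest when this mass lies on the lowest unfilled levels. Therefore

$$\sum_th_t\ge\int_w^1\frac{2\,d\omega}{\omega(1+\omega\rho)}=2\ln\frac{1+w\rho}{w(1+\rho)} .$$

Exponentiating,

$$e^{-\sum_th_t}\le w^2+\frac{w^2(1-w)\rho\,(2+\rho+w\rho)}{(1+w\rho)^2}\le w^2+2w(1-w)\rho ,$$

where the last step uses $w(2+\rho+w\rho)\le2(1+w\rho)$.

Sum over the units and apply (8). The expected number of unsold units is at most

$$k_i\big(w^2Q+w(1-w)Q+CL\varepsilon^2\big)=k_i\big(q(T)+CL\varepsilon^2\big).\qquad∎$$
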